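\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\l}{\lambda}
\renewcommand{\O}{\Omega}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\md}{{\rm Mindim}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title{The minimal dimension of every finite simple group}
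\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal dimension $\md(G)$ of a finite group $G$ is the least size of an irredundant set of maximal subgroups that cannot be enlarged. For $G$ nonabelian simple, let $\a(G)$ and $\b(G)$ be the least numbers of maximal subgroups, and of conjugate maximal subgroups, with trivial intersection. Burness, Garonzi and Lucchini proved that $\md(G)\leqs\a(G)\leqs 3$, but the exact values were left open for several infinite families of classical groups. We prove that $\md(G)=\a(G)$ for every nonabelian finite simple group, and we list the groups for which this number is $3$. The list includes a new infinite family of symplectic groups. We also show that $\b(G)=\a(G)$, except for ${\rm U}_4(2)$, $\Sp_6(4)$ and the groups $\O^+_{2k}(4)$ with $k$ in a certain set of primes of relative density one.
\end{abstract}

\maketitle

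\section{Introduction}

Let $G$ be a finite group. A set of maximal subgroups of $G$ is \emph{irredundant} if omitting any member makes the intersection larger. The \emph{minimal dimension} $\md(G)$, introduced by Garonzi and Lucchini \cite{GL}, is the least size of an irredundant set that lies in no larger irredundant set.

Now let $G$ be nonabelian simple. For a maximal subgroup $H$, the \emph{base size} $b(G,H)$ is the least number of conjugates of $H$ with trivial intersection. The \emph{base number} $\b(G)$ is the minimum of $b(G,H)$ over all such $H$, and the \emph{intersection number} $\a(G)$ is the least number of maximal subgroups, conjugate or not, with trivial intersection. Then
\[
2\leqs\md(G)\leqs\a(G)\leqs\b(G).
\]

The alternating groups were treated in \cite{GL}, where the answer involves the set
\[
\mathcal{A}=\{2p \,:\, \mbox{$p\ne 11$ is a prime and $2p-1$ is not a prime power}\}.
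\]
Burness, Garonzi and Lucchini \cite{BGL} then computed the three invariants for the sporadic and exceptional groups, and for many classical groups. For an arbitrary classical group, their main theorem gives $\a(G)\leqs 3$, together with $\b(G)\leqs 3$ if $G\not\cong{\rm U}_4(2)$. They later obtained sharp upper bounds on $\a$ and $\b$ for almost simple groups \cite{BGL2}. These results leave the exact values undecided for infinite families of unitary, symplectic and orthogonal groups. It is also left open in \cite{BGL} whether a simple group can satisfy $\md(G)<\a(G)$. Our main result settles both problems.

In the statement, $\cS$ is Aschbacher's collection of irreducible almost simple subgroups (see \cite[p.3]{KL}), and
\[
\cP=\{k \,:\, \mbox{$k\geqs 5$ is a prime and $\O_{2k}^+(4)$ has no maximal subgroup in $\cS$}\}.
\]

\begin{theorem}\label{t:main}
Let $G$ be a nonabelian finite simple group.
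\begin{itemize}
\item[{\rm (i)}] We have $\md(G)=\a(G)\in\{2,3\}$. The value is $3$ if and only if $G$ is isomorphic to one of the following:
\begin{itemize}
\item[{\rm (a)}] $A_n$, where $n\in\{6,7,8,11,12\}\cup\mathcal{A}$;
\item[{\rm (b)}] $\Sp_4(q)$, where $q=2^{2^m}$ and $m\geqs 1$;
\item[{\rm (c)}] $\Sp_6(q)$, where $q=2^{2^m}$ and $m\geqs 2$;
\item[{\rm (d)}] ${\rm M}_{22}$, ${\rm L}_2(7)$, ${\rm L}_4(4)$, ${\rm L}_8(2)$, ${\rm U}_3(3)$, ${\rm U}_3(5)$, ${\rm U}_4(2)$, $\Sp_6(2)$ or $\O_8^+(2)$.
\end{itemize}
\item[{\rm (ii)}] If $G$ is isomorphic to ${\rm U}_4(2)$, $\Sp_6(4)$ or $\O_{2k}^+(4)$ with $k\in\cP$, then $\b(G)=\a(G)+1$. In every other case, $\b(G)=\a(G)$.
\end{itemize}
\end{theorem}

\begin{remk}\label{r:main}
We add some comments on Theorem \ref{t:main}.
\begin{itemize}
\item[(a)] The part of the theorem that is due to \cite{BGL,GL} is recorded in Proposition \ref{p:bgl}. Some of that work uses computer calculation. The new arguments are all carried out by hand.
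\item[(b)] The family (i)(c) is new, and so is the value of $\md(G)$ for ${\rm L}_8(2)$ and for the groups in (i)(b) with $m\geqs 2$.
\item[(c)] Part (i) does not involve $\cP$. We do not have an arithmetic description of this set, which depends on the degrees of the $2$-modular representations of all simple groups. Indeed, by the list of subgroups in the proof of Lemma \ref{l:four}, a prime $k\geqs5$ lies outside $\cP$ if and only if some proper simple subgroup of $\O^+_{2k}(4)$ is absolutely irreducible and not realisable over $\F_2$. For example, $5\in\cP$ by \cite{BHR}, whereas the adjoint module of ${\rm L}_4(4)$ shows that $7\notin\cP$.
\end{itemize}
\end{remk}

Only two simple groups with $\a(G)<\b(G)$ were found in \cite{BGL}. We will show that $\cP$ contains almost all primes, which gives the following.

\begin{corol}\label{c:main}
For all but $O(x/\log^2x)$ of the primes $k\leqs x$, the group $G=\O_{2k}^+(4)$ satisfies $\a(G)=2$ and $\b(G)=3$. In particular, $\a(G)<\b(G)$ for infinitely many finite simple groups.
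\end{corol}

Section \ref{s:prel} collects the results we quote, together with some elementary lemmas. The linear, unitary, symplectic and orthogonal groups are considered in Sections \ref{s:lin}--\ref{s:ort}, and Corollary \ref{c:main} is proved in Section \ref{s:cor}.

Our notation for simple groups, and for the \emph{type} of a maximal subgroup, is that of \cite{KL}. The natural module of a classical group is $V$, and linear maps act on the left. In an orthogonal space, $Q$ is the quadratic form, $(\,,\,)$ is the associated bilinear form and $r_c$ is the reflection in a nonsingular vector $c$.

\section{Preliminaries}\label{s:prel}

We start with the known cases of Theorem \ref{t:main}.

\begin{prop}\label{p:bgl}
Theorem \ref{t:main} holds unless $G$ is isomorphic to one of the following:
\begin{itemize}
\item[{\rm (i)}] ${\rm L}_8(2)$, or $\Sp_4(q)$ with $q=2^{2^m}\geqs 16$;
\item[{\rm (ii)}] ${\rm U}_4(3)$, ${\rm U}_6(2)$, or ${\rm U}_n(q)$ with $n\geqs 8$ a power of $2$;
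\item[{\rm (iii)}] ${\rm PSp}_6(q)$ with $q\ne2,4$, or ${\rm PSp}_n(q)$ with $n\geqs 8$ a power of $2$;
\item[{\rm (iv)}] ${\rm P\O}^\e_n(q)\ne\O_8^+(2)$, where $n\geqs 8$ is a power of $2$ or twice a prime.
\end{itemize}
All of these groups satisfy $\b(G)\leqs 3$, and those in {\rm (i)} satisfy $\a(G)=\b(G)=3$.
\end{prop}

\begin{proof}
See Theorem 1, Theorems 6.4, 6.5, 6.7, 6.11 and 6.13, and Remark 6.8 in \cite{BGL}. The equality $\b({\rm U}_4(q))=2$ for $q\geqs 4$ is obtained in the proof of Theorem 6.5 there. That theorem also gives $\b({\rm U}_6(2))=2$. We reprove this below, because the field extension subgroup used in \cite{BGL} is not maximal in this particular group.
\end{proof}

All our statements about maximality of subgroups are taken from \cite[Chapter 8]{BHR} if $\dim V\leqs 12$, and from \cite[Section 3.5]{KL} otherwise. We need three further results.

\begin{prop}[{\cite[Theorem 1]{BGS1}}; see also \cite{BW}]\label{p:S}
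Let $G$ be $\Sp_8(2)$, $\O_8^-(2)$ or $\O_n^+(4)$ with $n\geqs 10$, and let $H$ be ${\rm L}_2(17)$, ${\rm L}_2(7)$ or a maximal subgroup in $\cS$, respectively (in the first two cases we take the maximal subgroup of this shape). Then $b(G,H)=2$.
\end{prop}

\begin{prop}[{\cite[Theorem 5]{BGS2}}]\label{p:sp6}
Over an algebraically closed field, any two conjugates of $\Sp_2\wr S_3$ in $\Sp_6$ intersect in a subgroup of positive dimension.
\end{prop}

\begin{prop}[{\cite[Theorem 4]{BG}}]\label{p:fpr}
Suppose that a nontrivial element of a finite primitive permutation group fixes more than a third of the points. Then one of the following holds:
\begin{itemize}
\item[{\rm (i)}] the socle is a power of an alternating group, of ${\rm M}_{22}$, or of a simple classical group with defining parameter $q\in\{2,3\}$;
\item[{\rm (ii)}] the group is affine with socle $\F_2^d$, and a point stabiliser contains a transvection.
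\end{itemize}
\end{prop}

To prove that $b(G,H)=2$, we usually realise $H$ as the stabiliser of a subspace or an unordered decomposition of $V$, and we exhibit two isometric objects of this kind whose common stabiliser in $G$ is trivial. This is the approach of \cite{James} and \cite[Section 6]{BGL}. The two objects always lie in one $G$-orbit, by Witt's lemma and because their stabilisers in the isometry group contain elements of every possible determinant and spinor norm (or Dickson invariant). For decompositions with two summands we use a classical invariant.

\begin{lem}\label{l:z}
Let $V=U\oplus U'=W\oplus W'$. Let $e$ and $f$ be the corresponding projections onto $U$ and $W$, and put $z=(e-f)^2$.
\begin{itemize}
\item[{\rm (i)}] We have $z=1-ef$ on $U$ and $z=1-fe$ on $W$. Moreover, $z=0$ on $U\cap W$ and $U'\cap W'$, while $z=1$ on $U\cap W'$ and $U'\cap W$.
\item[{\rm (ii)}] Suppose $h\in\GL(V)$ stabilises $\{U,U'\}$ and $\{W,W'\}$. Then $hzh^{-1}=1-z$ if $h$ swaps the members of exactly one of these pairs, and $hzh^{-1}=z$ otherwise.
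\item[{\rm (iii)}] If the four summands have dimension $1$, then $z$ is a scalar. If $U,U',W,W'$ are spanned by $(1,0)$, $(0,1)$, $(1,1)$, $(\l,1)$, then $z=\l/(\l-1)$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow from $z=e+f-ef-fe$ and $(1-e-f)^2=1-z$. In (iii), $e-f$ is a $2\times2$ matrix of trace zero, so its square is a scalar, which is computed from (i).
\end{proof}

The next lemma is also standard (compare \cite[Proposition 8.1]{GG}).

\begin{lem}\label{l:alg}
Let $\bar G$ be a connected linear algebraic group over $\F_{q_0}$ with Frobenius morphism $\s$, and let $H=\bar G_\s$.
\begin{itemize}
\item[{\rm (i)}] If $\bar J$ is a closed $\s$-stable subgroup of positive dimension and $\bar J_\s=1$, then $q_0=2$ and $\bar J^\circ$ is a split torus.
\item[{\rm (ii)}] If $g\in\bar G$ and $x=g^{-1}\s(g)$, then $H\cap H^g=C_H(x)$. If $g\in\bar G_{\s^2}$, then $\s(x)=x^{-1}$, so $C_{\bar G}(x)$ is $\s$-stable.
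\end{itemize}
\end{lem}

\begin{proof}
A $\s$-stable Borel subgroup of $\bar J^\circ$ has $q_0^N\prod_i\Phi_{d_i}(q_0)$ rational points, where $N$ is the dimension of its unipotent radical and the cyclotomic factors come from a maximal torus. This number is $1$ only if $N=0$, $q_0=2$ and every $d_i=1$, which proves (i). For (ii), note that if $h\in H$, then $ghg^{-1}$ is fixed by $\s$ exactly when $h$ commutes with $x$.
\end{proof}

Our last preliminary result applies to both unitary and symplectic groups.

\begin{lem}\label{l:blocks}
Let $G={\rm U}_{8s}(q)$ or ${\rm PSp}_{8s}(q)$, where $(s,q)\ne(1,2)$, and let $H$ be a maximal subgroup of type ${\rm GU}_{2s}(q)\wr S_4$ or $\Sp_{2s}(q)\wr S_4$, respectively. Then $b(G,H)=2$.
\end{lem}

\begin{proof}
Let $F$ be the field of scalars of $V$. Write $M^*$ for the conjugate transpose of $M$ in the unitary case, and for the transpose otherwise. After scaling the form, we may assume that $V=U\oplus U'$ with $U,U'\cong F^{4s}$ and Gram matrix $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. The isometries fixing $U$ are the products $u(S)m(A)$, where
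\[
u(S)=\begin{pmatrix}I&S\\0&I\end{pmatrix},\quad S=S^*,\qquad m(A)=\begin{pmatrix}A&0\\0&(A^*)^{-1}\end{pmatrix}.
\]
Divide the coordinates of $U$ and $U'$ into four blocks of size $s$. This gives subspaces $U_i$ and $U_i'$, and an orthogonal decomposition of $V$ with summands $V_i=U_i\oplus U_i'$.

Let $E\subseteq M_s(F)$ be a field of degree $s$ over $F$. Since $|E|>2$, we can write $E=F[\theta]$ with $\theta\ne0,-1$. Take
\[
A=\begin{pmatrix}1&1&1&0\\0&1&1&0\\0&0&1&1\\ \theta&0&0&1\end{pmatrix},\qquad
A^{-1}=\begin{pmatrix}1&-1&0&0\\-\theta&1+\theta&-1&1\\ \theta&-\theta&1&-1\\-\theta&\theta&0&1\end{pmatrix}.
\]
Let $S$ have blocks $S_{24}=S_{42}=N={\rm diag}(1,0,\ldots,0)$, all its other blocks being zero. Put $B=(A^*)^{-1}$, $g=u(S)m(A)$ and $W_j=gV_j$. Suppose that an isometry $h$ stabilises $\{V_i\}$ and $\{W_j\}$. We show that $h$ is a scalar.

The projection $W_j\to V_i$ has matrix $\left(\begin{smallmatrix}A_{ij}&(SB)_{ij}\\0&B_{ij}\end{smallmatrix}\right)$. Each of $A_{ij}$ and $B_{ij}$ is zero or invertible. Both vanish only if $(i,j)=(3,1)$, and then $(SB)_{ij}=0$ too. So the ranks of these projections are the entries of
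\[
s\begin{pmatrix}2&2&2&1\\1&2&2&1\\0&1&2&1\\1&1&1&2\end{pmatrix}.
\]
The row sums are distinct, as are the column sums, so $h$ fixes every $V_i$ and $W_j$. For each $j$ there is an $i$ with $A_{ij}=0\ne B_{ij}$, and then $W_j\to V_i$ has kernel $gU_j$. Hence $h$ fixes $\sum_jgU_j=U$. It follows that $h=u(D)m(L)$ and $g^{-1}hg=u(D')m(L')$ with $D,D',L,L'$ block diagonal, and so
\[
LA=AL',\qquad D+LSL^*=S+AD'A^*.
\]
By the first equation, all diagonal blocks of $L$ and $L'$ equal a single matrix $\l$, and $\l$ commutes with $\theta$. Thus $\l\in E$. The $(2,4)$ block of the second equation gives $\l N\l^*=N$. So $\l$ fixes the one-dimensional image of $N$, and therefore $\l\in F$ and $\l\l^*=1$. Now $D=AD'A^*$. The blocks $(1,4)$, $(1,3)$, $(3,4)$ and $(1,2)$ of this equation show in turn that $D_1'$, $D_3'$, $D_4'$ and $D_2'$ vanish. Hence $D=0$ and $h=\l I$.
\end{proof}

Finally, note that three maximal subgroups form an irredundant set if and only if none of them contains the intersection of the other two. To prove $\md(G)\geqs3$, we must extend every pair of distinct maximal subgroups to such a triple.

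\section{Linear groups}\label{s:lin}

\begin{thm}\label{t:lin}
If $G={\rm L}_8(2)$, then $\md(G)=3$.
\end{thm}

\begin{proof}
A maximal subgroup $A$ is parabolic, or is one of $\Sp_8(2)$, $\GL_4(2)\wr S_2$ and ${\rm \Gamma L}_4(4)$. Call an element $a$ \emph{small} if $1\leqs\dim[V,a]\leqs2$, and let $A_0$ be the subgroup generated by the small elements of $A$. In the first two cases $A_0=A$, and in the other two $A_0$ is $\GL_4(2)^2$ and $\GL_4(4)$, respectively. We will use the following fact:
\begin{equation}\label{e:small}
\mbox{if $Z\leqs V$ and $\dim Z\leqs 6$, then $[V,a]\cap Z=0$ for some small $a\in A$.}
\end{equation}
In the first three cases, this holds because the centres of the transvections in $A$ span a space of dimension at least $7$. In the last case, $Z$ meets at most $63$ of the $85$ one-dimensional $\F_4$-subspaces nontrivially.

Let $A\ne B$ be maximal and put $D=A\cap B$. Then $D\ne1$, since $\a(G)=3$.

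First suppose $A_0\leqs B$. Only the maximal subgroups ${\rm \Gamma L}_4(4)$ have elements of order $255$, and each is the normaliser of its unique subgroup ${\rm SL}_4(4)$. So $A$ is not of this type, and it must be the stabiliser of a decomposition $V=U_1\oplus U_2$. As $7^2$ divides $|B|$ and $B\neq A$, the subgroup $B$ is parabolic, say $B=G_{U_1}$. Let $C$ be the stabiliser of $u_1+u_2$, where $0\ne u_i\in U_i$. Then $C$ does not contain $D=A_0$. But it contains an element swapping $U_1$ and $U_2$, and also a transvection fixing $U_1$ but not $U_2$. So $\{A,B,C\}$ is irredundant.

By symmetry, we may now assume that $A\setminus B$ and $B\setminus A$ both contain small elements. Suppose that $\{A,B\}$ lies in no irredundant triple. Then for all $a\in A\setminus B$ and $b\in B\setminus A$, each maximal subgroup containing $a$ and $b$ contains $D$. In particular, $D$ fixes every hyperplane containing $[V,a]+[V,b]$. As the field is $\F_2$, this means that
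\begin{equation}\label{e:Y}
0\ne[V,D]\leqs[V,a]+[V,b].
\end{equation}
Taking $a$ and $b$ small, we get $\dim[V,D]\leqs4$. By two applications of \eqref{e:small}, there are small elements $a\in A$ and $b\in B$ such that the sum $[V,D]+[V,a]+[V,b]$ is direct. Then $a,b\notin D$, and this contradicts \eqref{e:Y}.
\end{proof}

\section{Unitary groups}\label{s:uni}

\begin{thm}\label{t:uni}
If $G$ is ${\rm U}_4(3)$, ${\rm U}_6(2)$ or ${\rm U}_{8s}(q)$, then $\b(G)=2$.
\end{thm}

\begin{proof}
By Lemma \ref{l:blocks}, only three groups need to be considered. Write $\F_4=\{0,1,\omega,\bar\omega\}$.

First let $G={\rm U}_4(3)$. Give $V_0=\F_{81}$ the $\F_3$-bilinear form $\Tr(auv)$, with $a$ chosen so that it has minus type, and extend it to a hermitian form on $V=V_0\otimes\F_9$. Let $\s$ be the conjugation of $V$ fixing $V_0$. Then $H=C_G(\s)\cong{\rm M}_{10}$ is a maximal subgroup of type $O_4^-(3)$. The ring $V$ is a product of two copies of $\F_{81}$, which are swapped by $\s$, and multiplication by $y\in V$ is an isometry whenever $y\s(y)=1$. So $\s$ inverts an element $y\in G$ of order $5$. Now $H\cap H^y$ centralises $\s\s^y=y^2$, and $C_G(y^2)=\la y\ra$ by \cite{Atlas}. Therefore $H\cap H^y\leqs C_{\la y\ra}(\s)=1$.

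Next let $G={\rm U}_6(2)$ and let $H={\rm L}_3(4).2$ be the stabiliser of a pair of complementary totally isotropic $3$-spaces. Write $V=(X\oplus X')\perp Y$, where $X=\F_4^2$ and $X'$ are totally isotropic and $\dim Y=2$. Let $p_0,p_1,p_2$ be the isotropic $1$-spaces in $Y$. Let $\ell_1,\ldots,\ell_4\leqs X$ be spanned by $(1,0)$, $(0,1)$, $(1,1)$, $(\omega,1)$, and put $L_i=\ell_i\oplus(\ell_i^\perp\cap X')$. Consider the decompositions
\[
V=(L_1+p_0)\oplus(L_2+p_1)=(L_3+p_0)\oplus(L_4+p_2),
\]
and suppose $h\in{\rm SU}_6(2)$ stabilises both. Of the four intersections in Lemma \ref{l:z}(i), just one is nonzero, so $h$ fixes all four summands and commutes with $z$. The adjoints of $e$ and $f$ are $1-e$ and $1-f$, so $z$ is self-adjoint. By Lemma \ref{l:z}, it therefore acts on $X$, $X'$ and $Y$ as $\bar\omega$, $\omega$ and $0$. So $h$ fixes these three spaces, and also each $\ell_i$ and $p_i$. Thus $h$ is a scalar $a$ on $X$, the scalar $\bar a^{-1}=a$ on $X'$, and a scalar $b$ on $Y$. From $\det h=a^4b^2=1$ we get $a=b$, as required.

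Finally, let $G={\rm U}_8(2)$ and let $H$ have type ${\rm GU}_1(2)\wr S_8$. The rows of
\[
\begin{pmatrix}
\bar\omega&1&\omega&0&\omega&0&0&\omega\\
\omega&1&\bar\omega&\bar\omega&0&0&\bar\omega&0\\
1&1&1&\omega&\omega&0&\omega&\omega\\
1&1&0&0&1&1&1&0\\
\omega&1&1&0&1&\bar\omega&1&\bar\omega\\
\bar\omega&1&\bar\omega&0&1&\omega&1&\omega\\
0&1&\omega&1&1&0&0&1\\
1&0&\omega&0&1&0&0&0
\end{pmatrix}
\]
are orthonormal for the standard hermitian form. Their zeros are in the positions
\[
\{4,6,7\},\ \{5,6,8\},\ \{6\},\ \{3,4,8\},\ \{4\},\ \{4\},\ \{1,6,7\},\ \{2,4,6,7,8\}.
\]
Let $h$ be a monomial matrix permuting the $1$-spaces spanned by the rows. Its underlying permutation preserves this multiset. The singletons show that it fixes $4$ and $6$, and the triples then show that it fixes $7,1,8,5$ and $3$. So $h$ is diagonal. The third and fourth rows are determined by their supports, so they are eigenvectors of $h$. These supports overlap and cover all eight positions, whence $h$ is a scalar.
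\end{proof}

\section{Symplectic groups}\label{s:symp}

\begin{thm}\label{t:symp}
Let $G={\rm PSp}_n(q)$.
\begin{itemize}
\item[{\rm (i)}] If $8$ divides $n$, or if $n=6$ and $q$ is not of the form $2^{2^m}$ with $m\geqs0$, then $\b(G)=2$.
\item[{\rm (ii)}] If $n\in\{4,6\}$ and $q=2^{2^m}\geqs16$, then $\md(G)=\a(G)=\b(G)=3$.
\end{itemize}
\end{thm}

If $8$ divides $n$, then the result follows from Lemma \ref{l:blocks}, or from Proposition \ref{p:S} when $G=\Sp_8(2)$. In view of Proposition \ref{p:bgl}, the next four lemmas complete the proof.

\begin{lem}
If $G={\rm PSp}_6(q)$ with $q$ odd and $H$ has type $\GL_3(q)$, then $b(G,H)=2$.
\end{lem}

\begin{proof}
Let $E=\F_{q^3}$ and $V=E^2$, with the form $\Tr_{E/\F_q}\circ\det$. Each one-dimensional $E$-subspace is totally isotropic. Choose $\l\in E\setminus\F_q$ such that $-\l$ is a nonsquare, and take the two decompositions in Lemma \ref{l:z}(iii). Then $\F_q[z]=E$.

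Suppose $h\in\Sp_6(q)$ stabilises both decompositions. By Lemma \ref{l:z}(ii), $h$ induces an automorphism of $E/\F_q$ of order at most $2$, and this must be trivial. So $h\in{\rm SL}_2(E)$. Since $z\ne1-z$, it swaps the summands in both decompositions or in neither. In the first case, $h$ is an $E$-multiple of $\left(\begin{smallmatrix}0&\l\\1&0\end{smallmatrix}\right)$ and has nonsquare determinant, which is absurd. In the second case $h=\pm1$.
\end{proof}

\begin{lem}
Let $G=\Sp_6(q)$ and $H=\Sp_6(q_0)$, where $q=q_0^k$ is even and $k$ is an odd prime. Then $b(G,H)=2$.
\end{lem}

\begin{proof}
Write $H=\bar G_\s$, and let $\bar T\bar U$ be the standard Borel subgroup of $\bar G=\Sp_6$. For $u\in\bar U$ and a simple root $a$, let $u_a$ be the $a$-coordinate of $u$, so $u\mapsto u_a$ is a homomorphism. Let $\eta$ generate $\F_q^\times$ and put
\[
t={\rm diag}(\eta,\eta^2,\eta^3,\eta^{-3},\eta^{-2},\eta^{-1}),\qquad s=t^{-1}\s(t).
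\]
Since $\eta^{q_0-1}$ has order at least $7$, the eigenvalues of $s$ are distinct. So $C_{\bar G}(s)=\bar T$ and every element of $\bar Us$ is $\bar U$-conjugate to $s$.

Let $g=tu$ with $u\in\bar U\cap G$. Then $x=g^{-1}\s(g)=u^{-1}s\s(u)$ equals $v^{-1}sv$ for some $v\in\bar U$. Computing the coordinates of $xs^{-1}$ in two ways, we get
\[
(a(s)-1)v_a=a(s)u_a^{q_0}-u_a.
\]
As $u_a$ runs through $\F_q$, the right hand side takes at least $q/q_0>q_0$ values. So we can choose $u$ with $v_a\notin\F_{q_0}$ for each simple root $a$. By Lemma \ref{l:alg}(ii), any $h\in H\cap H^g$ has the form $v^{-1}yv$ with $y\in\bar T$. Reducing modulo $\bar U$ gives $\s(y)=y$. Hence both $a(y)$ and $(hy^{-1})_a=(a(y)-1)v_a$ lie in $\F_{q_0}$. This forces $a(y)=1$ for all simple roots, so $y\in Z(\bar G)=1$.
\end{proof}

For the rest of this section, let $G=\Sp_n(q)$ with $n\in\{4,6\}$ and $q=q_0^2=2^{2^m}\geqs16$. The maximal subgroups of $G$ are the maximal parabolic subgroups and the subgroups
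\begin{equation}\label{e:list}
\Sp_2(q)\wr S_{n/2},\quad\Sp_2(q^{n/2}).(n/2),\quad\Sp_n(q_0),\quad O_n^\pm(q),
\end{equation}
together with $\Sp_2(q)\times\Sp_4(q)$ and $G_2(q)$ if $n=6$.

\begin{lem}\label{l:alpha}
If $n=6$, then $\a(G)\geqs3$.
\end{lem}

\begin{proof}
Let $A$ and $B$ be maximal subgroups. The first three groups in \eqref{e:list} have order greater than $2q^9$, and all other maximal subgroups have order greater than $q^{12}$. Since $|G|<q^{21}$, we have $A\cap B\ne1$ unless $A$ and $B$ are both among the first three.

Write $G=\bar G_{\s^2}$, where $\bar G_\s=\Sp_6(q_0)$. Each subgroup of the first or second kind in \eqref{e:list} is $\bar K_{\s^2}$ for a $\s^2$-stable conjugate $\bar K$ of $\Sp_2\wr S_3$. If $A$ and $B$ both have this form, then $A\cap B\ne1$ by Proposition \ref{p:sp6} and Lemma \ref{l:alg}(i). So we may assume $A=\bar G_\s$. If $B=\bar K_{\s^2}$, put $\bar J=\bar K\cap\s(\bar K)$. If $B=A^g$, put $\bar J=C_{\bar G}(g^{-1}\s(g))$. In both cases $\bar J$ is $\s$-stable and $\bar J_\s\leqs A\cap B$. Moreover $\dim\bar J>0$, by Proposition \ref{p:sp6} in the first case, and because centralisers have dimension at least the rank in the second. As $q_0>2$, Lemma \ref{l:alg}(i) gives $A\cap B\ne1$.
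\end{proof}

\begin{lem}
We have $\md(G)\geqs3$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the set of $1$-spaces in $V$ and let $A$ be a maximal subgroup. Call $\gamma\in\Gamma$ \emph{good} if the normal closure of $A_\gamma$ in $A$ is $A$. We first check that the proportion of points that are not good is at most $3/q^2$.
\begin{itemize}
\item If $A$ is $\Sp_n(q_0)$ or $G_2(q)$, then $A$ is simple and $|A|>|\Gamma|$, so every point is good.
\item If $A=O_n^\pm(q)$, then $A_\gamma$ contains a reflection. The reflections are conjugate and generate $A$, so every point is good.
\item If $A$ is parabolic, then $A_\gamma$ is an intersection of two parabolic subgroups, so it contains a split maximal torus $T$. Each root subgroup $X$ relative to $T$ satisfies $[T,X]=X$, and $A$ is generated by $T$ and root subgroups. Again every point is good.
\item If $A=\Sp_2(q^{n/2}).(n/2)$, then the socle is simple and transitive on $\Gamma$, and it meets $A_\gamma$ nontrivially. So every point is good.
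\item Otherwise, $A$ is the stabiliser of an orthogonal decomposition with summands $V_i$. Suppose $\gamma$ projects nontrivially to each $V_i$. Then $A_\gamma$ meets each simple group $\Sp(V_i)$ nontrivially, and $\prod_i\Sp(V_i)$ is transitive on the $A$-orbit of $\gamma$, so $\gamma$ is good. The remaining points have proportion at most $3/q^2$.
\end{itemize}

Next we observe that no primitive quotient of $A$ is as in Proposition \ref{p:fpr}(i) or (ii). For (i), this is clear from the composition factors of $A$, since $q\geqs 16$ and $q_0\geqs4$. If $A$ is not parabolic, then its chief factors of $2$-power order have order $2$. If $A$ is parabolic, then $O_2(A)$ has a series of $\F_qA$-modules on which the centre of a Levi subgroup induces all nonzero scalars. So each chief factor of $2$-power order is an $\F_qA$-module, and no element acts on it as a transvection over $\F_2$. This excludes (ii).

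Now let $M$ be a maximal subgroup of $A$ and let $\gamma$ be good. Some $x\in A_\gamma$ acts nontrivially on $A/M$, so $x^a\in M$ for at most a third of the elements $a\in A$. Thus $A_\delta\leqs M$ for at most a third of the points $\delta$ in the $A$-orbit of $\gamma$. It follows that for any proper subgroup $D$ of $A$, the proportion of $\gamma\in\Gamma$ with $A_\gamma\leqs D$ is at most $1/3+3/q^2$.

Finally, let $A\ne B$ be maximal and put $D=A\cap B$. By Proposition \ref{p:bgl} and Lemma \ref{l:alpha} we have $D\ne1$. So $D$ contains a nonscalar matrix, and it fixes at most $2|\Gamma|/q$ points. Since
\[
2\left(\frac13+\frac3{q^2}\right)+\frac2q<1,
\]
some $\gamma$ satisfies $A_\gamma\not\leqs D$, $B_\gamma\not\leqs D$ and $D\not\leqs G_\gamma$. Then $\{A,B,G_\gamma\}$ is irredundant.
\end{proof}

\section{Orthogonal groups}\label{s:ort}

\begin{thm}\label{t:ort}
Let $G={\rm P\O}_n^\e(q)\ne\O_8^+(2)$, where $n\geqs8$ is a power of $2$ or twice a prime. Then $\md(G)=\a(G)=2$. Moreover, $\b(G)=3$ if $G=\O_{2k}^+(4)$ with $k\in\cP$, and $\b(G)=2$ otherwise.
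\end{thm}

\subsection{Odd characteristic}

For the corresponding algebraic groups, the analogue of the next lemma is contained in \cite[Theorem 8]{BGS2}. We need a construction that works for both types of form over every finite field of odd order.

\begin{lem}\label{l:odd}
If $G={\rm P\O}^\e_{2r}(q)$ with $q$ odd and $r\geqs4$, then $\b(G)=2$.
\end{lem}

\begin{proof}
For each nondegenerate $r$-space $U$, the stabiliser of $\{U,U^\perp\}$ is maximal in $G$. Its type is $O_r^{\pm}(q)\wr S_2$ or $O_r^+(q)\times O_r^-(q)$ if $r$ is even, and $O_r(q)\wr S_2$ or $O_r(q)^2$ if $r$ is odd.

Let $d\geqs2$. By the standard quadratic character sum, there are $\lfloor(q^d-1)/4\rfloor$ nonsquares $b\in\F_{q^d}$ such that $1+b$ is a nonzero square. A nonsquare lies in no subfield of even index. If $d\geqs3$, then the proper subfields of odd index contain fewer than $\frac32q^{d/3}<(q^d-3)/4$ elements in total. So for every $d\geqs2$, one of these elements $b$ generates $\F_{q^d}$ over $\F_q$. Let $\phi_d$ be its minimal polynomial.

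Let $\Delta$ be the determinant of a Gram matrix of $V$, and set
\[
\phi=\begin{cases}\phi_r&\text{if $\Delta$ is a nonsquare,}\\ \phi_{r/2}^2&\text{if $\Delta$ is a square and $r$ is even,}\\ \phi_2\phi_{r-2}&\text{if $\Delta$ is a square and $r$ is odd.}\end{cases}
\]
Let $R=\F_q[X]/(\phi)$, and now let $b$ denote the image of $X$. Let $\tau:R\to\F_q$ give the last coordinate with respect to the basis $1,b,\ldots,b^{r-1}$, so the form $\tau(xy)$ on $R$ is nondegenerate. On $R^2$, consider the $R$-valued form $xx'+byy'$ and its composite with $\tau$. Modulo squares, the determinant of the composite is the norm of $b$, which agrees with $\Delta$. So we may identify $V$ with $R^2$. Put $U=R(1,0)$ and $W=R(1,1)$. The unit $1+b$ is a square in each residue field and hence in $R$, so $U$ and $W$ are isometric nondegenerate $r$-spaces.

Suppose $h\in\O(V)$ stabilises $\{U,U^\perp\}$ and $\{W,W^\perp\}$. The map $z$ of Lemma \ref{l:z} is multiplication by $b/(1+b)$, and $1-z$ is multiplication by $1/(1+b)$. Each eigenvalue of $z$ is a nonsquare in the field it generates over $\F_q$, whereas each eigenvalue of $1-z$ is a square in the field it generates. So $z$ and $1-z$ are not similar, and $h$ commutes with $\F_q[z]=R$. It follows that $h$ preserves the $R$-valued form. As $b$ is a nonsquare, $h$ cannot map $U$ to $U^\perp$. Hence $h$ fixes $U$ and $U^\perp$, and then also $W$ by Lemma \ref{l:z}(ii). Therefore $h$ is multiplication by some $\l\in R$ with $\l^2=1$.

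If $R$ is local, then $\l=\pm1$. Otherwise $R$ is a product of two fields, and accordingly $V=V_1\perp V_2$, where each $V_i$ has even dimension and nonsquare determinant. The elements $\pm(1,-1)$ then have nontrivial spinor norm, so again $h=\pm1$.
\end{proof}

\subsection{Even characteristic}

From now on $q$ is even. Recall that $\O(V)$ contains no reflections. Also, if $c$ is a nonsingular vector in a nondegenerate $2$-space $P$, then the stabiliser of $\la c\ra$ in $O(P)$ is $\la r_c\ra$.

\begin{lem}\label{l:pair}
Let $r\geqs1$ with $(r,q)\ne(1,2)$. There is a nondegenerate orthogonal space $X=U\oplus W$ of plus type over $\F_q$, where $U$ and $W$ are nondegenerate $2r$-spaces of plus type, such that the following hold:
\begin{itemize}
\item[{\rm (i)}] the map $z$ defined by $U\perp U^\perp$ and $W\perp W^\perp$ has neither $0$ nor $1$ as an eigenvalue;
\item[{\rm (ii)}] only the identity in $O(X)$ fixes $U$ and $W$, even after extending scalars to $\bar\F_q$;
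\item[{\rm (iii)}] some involution $\tau\in O(X)$ swaps $U$ and $W$.
\end{itemize}
\end{lem}

\begin{proof}
Write $E=\F_{q^r}=\F_q(\mu)$ with $\mu\ne0,1$. Let $X$ have $E$-basis $u_1,u_2,w_1,w_2$ with coordinates $x_1,x_2,y_1,y_2$, and let $Q=\Tr_{E/\F_q}\circ Q_E$, where
\[
Q_E=x_1x_2+y_1y_2+\mu(x_1y_2+x_2y_1)+x_2y_2.
\]
The bilinear form of $Q_E$ has Pfaffian $1+\mu^2\ne0$, and $\la u_1,w_1\ra_E$ is totally singular. Take $U=\la u_1,u_2\ra_E$ and $W=\la w_1,w_2\ra_E$. Then $X$, $U$ and $W$ have plus type, and $u_i\leftrightarrow w_i$ gives (iii). We have $f(u_1)=\mu w_1$ and $f(u_2)=w_1+\mu w_2$, with symmetric formulae for $e$. So $z$ is multiplication by $1+\mu^2$, which proves (i).

Since $1+\mu^2$ generates $E$, the map $z$ has $r$ mutually orthogonal eigenspaces over $\bar\F_q$. Each is a $4$-space with the form $Q_E$, where $\mu$ is replaced by a conjugate. An isometry fixing $U$ and $W$ fixes these eigenspaces, so we may work in one of them. There it permutes the singular $1$-spaces $\la u_1\ra,\la u_2\ra$ of $U$, and likewise those of $W$. The only orthogonal pair $u_i,w_j$ is $u_1,w_1$, so the isometry is ${\rm diag}(s,s^{-1},t,t^{-1})$ for some $s,t$. The terms $x_1y_2$ and $x_2y_2$ give $s=t$ and $st=1$, whence $s=t=1$.
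\end{proof}

\begin{lem}\label{l:4r}
Let $G=\O_{4r}^\e(q)\ne\O_8^+(2)$ with $r\geqs2$. Then $\b(G)=2$.
\end{lem}

\begin{proof}
By Proposition \ref{p:S} we may assume $(r,q)\ne(2,2)$. Take $X=U\oplus W$ of dimension $4(r-1)$ from Lemma \ref{l:pair} and write $V=X\perp Y$. Here $Y=\la a,b\ra\perp P$, where $a,b$ is a hyperbolic pair and $P$ is a $2$-space of type $\e$. Choose a nonsingular $c\in P$ and put
\[
U_1=U\perp\la a,b\ra,\qquad W_1=W\perp\la a,b+c\ra.
\]
These are nondegenerate $2r$-spaces of plus type. The stabiliser of $\{U_1,U_1^\perp\}$ is a maximal subgroup of type $O_{2r}^+(q)\wr S_2$ or $O_{2r}^+(q)\times O^-_{2r}(q)$.

Suppose $h\in G$ stabilises $\{U_1,U_1^\perp\}$ and $\{W_1,W_1^\perp\}$. For $y\in Y$, the projection onto $W_1$ is $f(y)=(y,b+c)a+(y,a)(b+c)$, from which we get $z=0$ on $Y$. So $Y=\ker z$ and $X={\rm im}\,z$. The only nonzero intersections in Lemma \ref{l:z}(i) are $U_1\cap W_1=\la a\ra$ and $U_1^\perp\cap W_1^\perp=\la c\ra$. The first is singular and the second is not, so $h$ fixes $U_1$, $W_1$, $\la a\ra$ and $c$. Thus $h$ commutes with $z$, and it is trivial on $X$ by Lemma \ref{l:pair}(ii). Moreover, $h(a)=\l a$ and $h(b)=\l^{-1}b$ for some $\l$, and $h(b+c)\in W_1$ forces $\l=1$. So $h\in\la r_c\ra\cap G=1$.
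\end{proof}

For the dimensions congruent to $2$ modulo $4$, we use induction. Fix a sign $\eta$. A \emph{frame} is a set of mutually orthogonal nondegenerate $2$-spaces of type $\eta$ that span the whole space. A \emph{common vector} of two frames is a nonzero vector lying in a member of each. We call a pair of frames \emph{rigid} if its common vectors are precisely the nonzero multiples of a nonsingular vector $c$, and every isometry stabilising both frames lies in $\la r_c\ra$.

\begin{lem}\label{l:step}
Let $\cV$ and $\cW$ be frames of $X$, and let $0\ne v\in X$, with $Q(v)=0$ if $q=2$. Assume that no common vector is orthogonal to $v$, and that only the identity in $O(X)$ stabilises $\cV$, $\cW$ and $v$. If $P$ is a nondegenerate $2$-space of type $\eta$, then $X\perp P$ has a rigid pair of frames.
\end{lem}

\begin{proof}
Choose $c,d\in P$ with $Q(c)\ne0,Q(v)$ and $(c,d)=1$. Put $\rho=r_{v+c}$ and $\kappa=Q(v+c)^{-1}$, and consider the frames $\cV\cup\{P\}$ and $\rho(\cW\cup\{P\})$.

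Let $y\ne0$ lie in a member of $\cW\cup\{P\}$. If $(y,v+c)\ne0$, then $y$ is not a multiple of $v$ or $c$. So $\rho(y)$ has nonzero components in both $X$ and $P$, and it is not a common vector. If $(y,v+c)=0$, then $\rho(y)=y$, and by hypothesis this is a common vector only if $y\in\la c\ra$. So the common vectors are as required.

An isometry $h$ stabilising both new frames therefore fixes $c$, and hence it fixes $P$, $X$ and $\rho(P)=\la c,d+\kappa v\ra$. Since $h(d)\in d+\la c\ra$, we deduce that $h(v)=v$. So $h$ commutes with $\rho$ and stabilises $\cV$ and $\cW$. Thus $h$ is trivial on $X$, and $h\in\la r_c\ra$.
\end{proof}

\begin{lem}\label{l:frames}
There is a rigid pair of frames in dimension $2t$ whenever $q\geqs4$ and $t\geqs3$, and also whenever $q=2$, $\eta=-$ and $t\geqs5$.
\end{lem}

\begin{proof}
Given a rigid pair with common vector $c$ in a space of dimension at least $6$, we can choose a singular vector $v$ with $(v,c)\ne0$ and apply Lemma \ref{l:step}. So it suffices to treat the least value of $t$.

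Suppose $q\geqs4$. Let $X=P\perp P$ and let $\cV$ consist of the two summands. Choose $\l,\mu\in\F_q^\times$ with $\l+\mu=1$, and let $\cW$ consist of
\[
W_1=\{(\l p,\mu p):p\in P\},\qquad W_2=\{(\mu p,\l p):p\in P\}.
\]
These spaces are orthogonal and isometric to $P$, and there are no common vectors. If $(h_1,h_2)\in O(P)\times O(P)$ maps $W_1$ to $W_2$, then $h_2=(\l/\mu)^2h_1$, which is impossible as $\l\ne\mu$. If it fixes $W_1$, then $h_1=h_2$. So the stabiliser of the two frames is the product of the diagonal copy of $O(P)$ and the group generated by the swap. Let $v=(p_1,p_2)\in X$, where $p_1,p_2$ is a basis of $P$ with $Q(p_1)\ne Q(p_2)$. Then Lemma \ref{l:step} applies and gives a rigid pair with $t=3$.

Now suppose $q=2$ and $\eta=-$. Label the nonzero vectors of $P$ by $1,2,3$, so the sum of any two of them is the third. On $P^5$, the form $Q$ is the parity of the number of nonzero entries, and $(u,w)$ is the parity of the number of positions where $u$ and $w$ have distinct nonzero entries. Let $\cV=\{V_1,\ldots,V_5\}$ be the coordinate frame. The following spaces form a second frame $\cW$; on the right we record the ranks of their projections to the $V_i$.
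\[
\begin{array}{l|ccccc}
&V_1&V_2&V_3&V_4&V_5\\ \hline
W_1=\{0,\,10330,\,32003,\,22333\}&2&1&1&1&1\\
W_2=\{0,\,23200,\,32323,\,11123\}&2&2&2&1&1\\
W_3=\{0,\,30320,\,21133,\,11213\}&2&1&2&2&1\\
W_4=\{0,\,02303,\,02110,\,00213\}&0&1&2&1&1\\
W_5=\{0,\,00003,\,01301,\,01302\}&0&1&1&0&2
\end{array}
\]
The only common vector is $c=00003$. Let $h$ be an isometry stabilising both frames. The multisets of entries in the rows and columns show that $h$ fixes $W_1,W_4,W_5$ and $V_1,V_3,V_4$. The last row then separates $V_2$ from $V_5$, and the fourth column separates $W_2$ from $W_3$. So $h$ fixes all ten spaces. Now $W_1$ and $W_3$ project onto distinct $1$-spaces of $V_2$, while $W_1$ and $W_2$ project onto distinct $1$-spaces of $V_4$. Hence $h$ is trivial on $V_2$ and $V_4$. Since $W_2$ projects isomorphically onto each of $V_1,V_2,V_3$, it is also trivial on $V_1$ and $V_3$. Thus $h\in\la r_c\ra$.
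\end{proof}

\begin{lem}\label{l:2k}
Let $G=\O_{2k}^\e(q)$, where $k\geqs5$ is odd and $(\e,q)\ne(+,4)$. Then $\b(G)=2$.
\end{lem}

\begin{proof}
If $\e=-$ or $q\geqs8$, then $G$ has a maximal subgroup $H$ of type $O_2^\e(q)\wr S_k$, and $b(G,H)=2$ by Lemma \ref{l:frames}. In the remaining case $G=\O_{2k}^+(2)$. Write $V=X\perp P$, where $X=U\oplus W$ is given by Lemma \ref{l:pair} with $r=(k-1)/2$, and $P$ has plus type. Then $G_U$ is a maximal subgroup of type $O^+_{k-1}(2)\times O^+_{k+1}(2)$, and $G_U\cap G_W=\O(P)=1$.
\end{proof}

\begin{lem}\label{l:four}
Theorem \ref{t:ort} holds if $G=\O_{2k}^+(4)$, where $k\geqs5$ is a prime.
\end{lem}

\begin{proof}
The maximal subgroups of $G$ outside $\cS$ are the reducible ones and the subfield subgroups $\O^\pm_{2k}(2)$. (The only other geometric types are $\GL_k(4).2$ and $O_2^+(4)\wr S_k$, and neither is maximal in $G$.)

First we prove $\a(G)=2$. Take the $\F_2$-space $X\perp P$ from the previous proof and extend scalars to obtain $V$, keeping the names of the subspaces. Let $\varphi$ be the resulting semilinear involution of $V$, and extend the involution $\tau$ of Lemma \ref{l:pair}(iii) so that it is trivial on $P$. Then $\psi=\tau\varphi$ is a semilinear involution with $Q(\psi(v))=Q(v)^2$, so $H=C_G(\psi)$ is a subfield subgroup. Any $h\in H\cap G_U$ fixes $\psi(U)=W$, and so it is trivial on $X$ by Lemma \ref{l:pair}(ii). On $P$ it commutes with $\varphi$, so $h\in\O_2^+(2)=1$. Thus $\a(G)=2$.

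By Propositions \ref{p:bgl} and \ref{p:S}, it remains to show that $H\cap H^g\ne1$ for all $g\in G$ when $H$ is a reducible or subfield subgroup. If $H$ is parabolic, then $H\cap H^g$ contains a torus of order $3^k$. Any other reducible maximal subgroup is the stabiliser of a subspace of dimension at most $k-1$. In this case $H\cap H^g$ contains the pointwise stabiliser of $Y^\perp$ for some $2$-space $Y$. If $Y$ is nondegenerate, this contains $\O(Y)\ne1$. Otherwise $Y=\la u,w\ra$ with $Q(u)=(u,w)=0$, and it contains the nontrivial Eichler transformation
\[
v\mapsto v+(v,u)w+(v,w)u+Q(w)(v,u)u.
\]

Finally, let $H=\bar G_\s$ be a subfield subgroup of $G=\bar G_{\s^2}$, and suppose $H\cap H^g=1$. Put $x=g^{-1}\s(g)$. Since $\dim C_{\bar G}(x)\geqs k$, Lemma \ref{l:alg} shows that $\bar T=C_{\bar G}(x)^\circ$ is a maximal torus that is split over $\F_2$. Then $x\in C_{\bar G}(\bar T)=\bar T$ and $x^{-1}=\s(x)=x^2$. So the $k$ standard coordinates of $x$ in $\bar T$ are cube roots of unity, and two of them are equal. But then a root subgroup centralises $x$, a contradiction.
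\end{proof}

Lemmas \ref{l:odd}, \ref{l:4r}, \ref{l:2k} and \ref{l:four} prove Theorem \ref{t:ort}. Theorem \ref{t:main} now follows from Proposition \ref{p:bgl} and Theorems \ref{t:lin}, \ref{t:uni}, \ref{t:symp} and \ref{t:ort}.

\section{Proof of Corollary \ref{c:main}}\label{s:cor}

By Theorem \ref{t:main}, it suffices to show that there are $O(x/\log^2x)$ integers $d=2k\leqs x$ such that $k\geqs5$ is a prime outside $\cP$. For each such $d$, some proper nonabelian simple subgroup $S$ of $\O_d^+(4)$ acts absolutely irreducibly on $V$, and this module is not realisable over $\F_2$. We count the possible values of $d$ for each family of groups $S$, and we may ignore finitely many groups. All implied constants are absolute.

\medskip\noindent\emph{Case 1. $S=A_n$.}
Since $\F_2$ is a splitting field for $S_n$, the module $V\otimes\bar\F_2$ does not extend to $S_n$. By \cite[Proposition 4.1]{KST}, such a module has dimension at least $2^{(n-6)/4}$, so $n=O(\log x)$. As $A_n$ has $e^{O(\sqrt n)}$ conjugacy classes, we obtain $x^{o(1)}$ values of $d$.

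\medskip\noindent\emph{Case 2. $S$ is of Lie type in characteristic $2$.}
Apply Steinberg's tensor product theorem. If there were two nontrivial factors, then one would have dimension $2$, so $S$ would have type $A_1$ and $d$ would be a power of $2$. Hence $d=\dim L(\l)$ for a restricted weight $\l=\sum_{i=1}^\ell a_i\omega_i$, where $a_i\in\{0,1\}$. Bounded ranks $\ell$ give finitely many values, so we may assume that $S$ is classical and $\ell$ is large. The conditions on $S$ exclude the natural module and its dual. All other nontrivial irreducible modules have dimension at least a constant multiple of $\ell^2$ (see \cite[Proposition 5.4.11]{KL}), so $\ell=O(\sqrt x)$.

The first $\ell-1$ simple reflections generate a symmetric group of degree $\ell$. The stabiliser of $\l$ in this group is the Young subgroup of a composition of $\ell$, and this composition determines $a_1,\ldots,a_{\ell-1}$. If it has $j$ parts and largest part $\ell-m$, then the index of the Young subgroup is at least $\max\{j!,2^m\}$. This index is at most $d$, so $j=O(\log x/\log\log x)$ and $m\leqs\log_2x$. The composition is determined by the position of a largest part and a composition of $m$ into $j-1$ parts. So there are $x^{o(1)}$ weights for each $\ell$, and $x^{1/2+o(1)}$ values of $d$ in all.

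\medskip\noindent\emph{Case 3. $S$ is of Lie type over $\F_r$, with $r$ odd and untwisted rank $\ell\geqs2$.}
The bounds of Landazuri and Seitz \cite{LS} give $r^\ell=O(x)$.

There are $O(\sqrt x)$ such groups with $\ell\leqs10$. By Brauer's permutation lemma, the number of absolutely irreducible $\F_4S$-modules is the number of classes of odd order elements $g$ that are conjugate to $g^4$. Work in the ambient adjoint algebraic group, with Weyl group $W$. The semisimple part of such a $g$ is $W$-conjugate to its fourth power in a maximal torus, so its order divides $4^{|W|}-1$. Hence $g$ lies in one of boundedly many classes of the algebraic group. By the Lang--Steinberg theorem, each of these contains boundedly many $S$-classes. So these groups give $O(\sqrt x)$ values of $d$.

There are $O(x^{1/11}\log x)$ groups with $\ell\geqs11$. Each has $O(r^\ell)$ conjugacy classes \cite{FG}, so it gives $O(x^{3/4})$ values of $d$ if $r^\ell\leqs x^{3/4}$. Suppose instead that $r^\ell>x^{3/4}$. By \cite{GMST,GT,LS}, there is a constant $c>0$ such that each nontrivial irreducible module in characteristic $2$ has dimension at least $cr^{2\ell-3}$, apart from the Weil modules of the linear, unitary and symplectic groups. Since $cr^{2\ell-3}>cx^{9/8}$, only Weil modules occur for large $x$, and these have boundedly many dimensions for each $S$. Altogether, Case 3 gives $O(x^{9/10})$ values of $d$.

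\medskip\noindent\emph{Case 4. $S={\rm L}_2(r)$ with $r$ odd.}
Here $d\in\{(r-1)/2,\,r-1,\,r+1\}$ by \cite{Burk}, so one of $4k+1$, $2k+1$ and $2k-1$ is a prime power. Proper powers of primes account for $O(\sqrt x)$ values. By the upper bound sieve (see \cite{HR}), there are $O(x/\log^2x)$ primes $k\leqs x$ for which one of these three numbers is prime.

\medskip
Adding the four estimates proves Corollary \ref{c:main}. \qed

\end{document}
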